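\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\oc}{oc}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Cyc}{Cyc}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ly}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\up}{{\uparrow}}
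\newcommand{\gr}[1]{\langle #1\rangle}

\title[A tableau rule for odd and even cycles]{A tableau rule for the descent sets of permutations\\ with odd or even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Heged\H{u}s and Roichman proved that the descent sets of the permutations in $S_{2n}$ with only odd cycles are distributed like the ascent sets of those with only even cycles. We determine this common distribution, by a positive tableau rule for the irreducible multiplicities of the corresponding sum of higher Lie characters. The rule covers every prescribed total length of the odd cycles and, more finely, of the cycles with each $2$-adic valuation. We also extend the identity from the modulus $2$ to every modulus. Finally, for every prime $q$, the character attached to the permutations of order prime to $q$ is shown to be induced from a subgroup exactly when that subgroup contains a Sylow $q$-subgroup.
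\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\pi=[\pi_1,\dots,\pi_n]\in S_n$, let $\oc(\pi)$ be the number of letters lying in cycles of odd length, and let $\Des(\pi):=\{i:\pi_i>\pi_{i+1}\}$. Put
\[
OC(n):=\{\pi\in S_n:\oc(\pi)=n\},\qquad EC(n):=\{\pi\in S_n:\oc(\pi)\le 1\}.
\]
These two sets are known to have the same size, and Adin, Heged\H{u}s and Roichman found the following refinement. Write $[m]:=\{1,\dots,m\}$, and $J^c:=[n-1]\setminus J$.

\begin{theorem}[{\cite[Theorem 1.1]{AHR}}]\label{t:AHR}
If $n\ge1$ and $J\subseteq[n-1]$, then
\[
|\{\pi\in OC(n):\Des(\pi)=J\}|=|\{\pi\in EC(n):\Des(\pi)=J^c\}|.
\]
\end{theorem}

Their proof computes the values of two sums of higher Lie characters $\psi^\lambda$. Elizalde~\cite{Elizalde} then gave a short proof using Lyndon words, as well as a bijective one. These proofs do not give a positive rule for the irreducible multiplicities of the two sums. For a single $\psi^\lambda$, finding such a rule is Thrall's problem~\cite{Thrall}. It was solved for $\lambda=(n)$ by Kra\'skiewicz and Weyman~\cite{KW}, and recently by Huh, Jung, Kim and Yoo~\cite{HJKY} whenever each part greater than $2$ occurs at most twice. The sums behind Theorem~\ref{t:AHR} involve arbitrarily high multiplicities of parts, and lie outside this range.

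In this paper we solve Thrall's problem for these sums, and for a family of sums which contains them and accounts for all of $S_n$. An earlier result of this kind, for derangements, is due to D\'esarm\'enien and Wachs~\cite{DW}.

Let $\SYT(n)$ be the set of standard Young tableaux with $n$ cells, drawn with row $1$ on top. For a tableau $T$ and an interval $B$, let $T^B$ be the standard tableau obtained by keeping the entries in $B$, rectifying by jeu de taquin, and renumbering from $1$. If $T$ has $2m$ cells, let $T^*$ be obtained by switching its $m$ small entries with its $m$ large ones (see Subsection~\ref{ss:tableaux}).

\begin{definition}\label{d:od}
Let $T\in\SYT(n)$.
\begin{enumerate}
\item[(a)] Let $B<B'$ be adjacent nonempty intervals in $[n]$, and let $S:=T^{B\cup B'}$. The pair $(B,B')$ is a \emph{fall} in the following three cases, and a \emph{rise} otherwise:
\begin{itemize}
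\item $|B|>|B'|$;
\item $|B|=|B'|$, $S\ne S^*$, and the least entry placed differently in $S$ and $S^*$ is lower in $S$;
\item $|B|=|B'|$, $S=S^*$, and $S$ has an odd number of cells in even-numbered rows.
\end{itemize}
\item[(b)] A \emph{round} acts on a list $B_1<B_2<\cdots$ of adjacent intervals, called \emph{blocks}. Cut the list after each of the pairs $(B_1,B_2),(B_3,B_4),\dots$ which is a fall. Discard everything after the last cut (the whole list, if there is no cut), and merge each remaining piece into one block.
\item[(c)] Start with the blocks $\{1\},\dots,\{n\}$ and perform rounds until nothing is left. Let $\od(T)$ be the number of entries discarded in rounds $1,3,5,\dots$.
\end{enumerate}
\end{definition}

Each round at least halves the number of blocks, so $\od(T)$ can be computed in polynomial time. Let $P(\pi)$ be the Robinson--Schensted insertion tableau of $\pi$.

\begin{theorem}\label{t:equid}
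Let $n\ge1$, let $0\le k\le n$ with $k\equiv n\pmod 2$, and put $\bar k:=2\lceil n/2\rceil-k$. For every $J\subseteq[n-1]$,
\begin{align*}
|\{\pi\in S_n:\oc(\pi)=k,\ \Des(\pi)=J\}|
&=|\{\pi\in S_n:\od(P(\pi))=k,\ \Des(\pi)=J\}|\\
&=|\{\pi\in S_n:\oc(\pi)=\bar k,\ \Des(\pi)=J^c\}|.
\end{align*}
\end{theorem}

For $k=n$, the equality of the outer terms is Theorem~\ref{t:AHR}, and for other $k$ it follows quickly from that case. The main new content is the middle term, which counts a union of Knuth classes. In terms of characters it reads as follows, with $\oc(\lambda)$ the sum of the odd parts of $\lambda$, and $\chi^\nu$ the irreducible character indexed by $\nu$.

\begin{theorem}\label{t:char}
With $n$, $k$ and $\bar k$ as above,
\[
\sum_{\substack{\lambda\vdash n\\ \oc(\lambda)=k}}\psi^\lambda
=\sum_{\substack{T\in\SYT(n)\\ \od(T)=k}}\chi^{\sh(T)}
=\sign\otimes\sum_{\substack{\lambda\vdash n\\ \oc(\lambda)=\bar k}}\psi^\lambda .
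\]
\end{theorem}

\begin{example}
Let $n=4$, and separate rows by slashes. The tableaux $1234$, $124/3$ and $12/34$ are discarded entirely in round $1$. For $T=13/2/4$, round $1$ leaves the blocks $\{1,2\},\{3,4\}$. Here $T^*=T$ and one cell lies in an even-numbered row, so round $2$ merges the blocks and round $3$ discards them. No other tableau has $\od=4$. Thus the character of $OC(4)$ is $\chi^{(4)}+\chi^{(3,1)}+\chi^{(2,2)}+\chi^{(2,1,1)}$. The tableaux with $\od=0$ are $1/2/3/4$, $12/3/4$, $13/24$ and $123/4$, which have the conjugate shapes.
\end{example}

Theorem~\ref{t:char} rests on two product formulas whose factors are Schur positive. Square brackets denote plethysm.

\begin{theorem}\label{t:product}
Define $U_0:=p_1$ and $U_{i+1}:=e_2[U_i]/(1-h_2[U_i])$ for $i\ge0$. Then
\[
\sum_{\lambda:\text{ all parts odd}}\ch\psi^\lambda=\prod_{i\text{ even}}\frac{1+U_i}{1-h_2[U_i]},
\qquad
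\sum_{\lambda:\text{ all parts even}}\ch\psi^\lambda=\prod_{i\text{ odd}}\frac{1+U_i}{1-h_2[U_i]}.
\]
\end{theorem}

Next we replace $2$ by any modulus $r\ge2$. Let $\Reg_r(n)$ consist of the permutations in $S_n$ with no cycle length divisible by $r$. Let $\Cyc_r(n)$ consist of those in which fewer than $r$ letters lie in cycles of length not divisible by $r$. For $r=2$ these are $OC(n)$ and $EC(n)$. Such sets arise in the work of B\'ona, McLennan and White~\cite{BMW}. Chen and Wang~\cite{CW} showed bijectively that, when $r\mid n$, the size of $\Reg_r(n)$ is the number of elements of $\Cyc_r(n)$ with cycles colored in $r-1$ colors. Theorem~\ref{t:modulus} below is a character identity containing both this enumeration and Theorem~\ref{t:AHR}. It has the following consequence.

\begin{theorem}\label{t:ineq}
If $n\ge r\ge2$ and $J\subseteq[n-1]$, then
\[
|\{\pi\in\Reg_r(n):\Des(\pi)=J\}|\ \ge\ |\{\pi\in\Cyc_r(n):\Des(\pi)=J^c\}|,
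\]
with equality for all $J$ if and only if $r=2$. If $r\ge3$ is a prime power, then the right-hand side may be multiplied by $r-2$, and by no larger constant independent of $n$ and $J$.
\end{theorem}

It is also shown in~\cite{AHR} that the character of $OC(n)$ is induced from the hyperoctahedral subgroup of rank $\lfloor n/2\rfloor$. We find all the subgroups from which it is induced, and do the same for every prime.

\begin{theorem}\label{t:sylow}
Let $q$ be a prime and $\Gamma$ a subgroup of $S_n$. The sum of $\psi^\lambda$ over all $\lambda\vdash n$ with no part divisible by $q$ is induced from a character of $\Gamma$ if and only if $\Gamma$ contains a Sylow $q$-subgroup of $S_n$.
\end{theorem}

Three questions are left open: Thrall's problem for an individual $\psi^\lambda$, a tableau rule for odd primes, and the best constant in Theorem~\ref{t:ineq} when $r$ is not a prime power.

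\medskip

Section~\ref{s:prel} collects background. In Section~\ref{s:product} we prove product formulas for every prime, including Theorem~\ref{t:product}. Section~\ref{s:modulus} treats an arbitrary modulus, and Section~\ref{s:proofs} proves Theorems~\ref{t:equid} and~\ref{t:char}. In Section~\ref{s:roots} we give a finer rule (Theorem~\ref{t:levels}) and apply it to root enumerators. Theorem~\ref{t:sylow} is proved in Section~\ref{s:sylow}.

\section{Preliminaries}\label{s:prel}

This section fixes notation and states the known results that we use. For symmetric functions and tableaux see~\cite[Chapter 7]{EC2} and~\cite[Chapter I]{Mac}; for Lie characters and Lyndon words see~\cite{Reu}.

\subsection{Higher Lie characters}

We work with formal series of symmetric functions. Write $[f]_n$ for the component of $f$ of degree $n$, and $f\gr{x}:=\sum_n x^n[f]_n$. We call $f$ \emph{Schur positive} if its Schur coefficients are nonnegative integers, and write $f\ge g$ if $f-g$ is Schur positive. Under the Frobenius map $\ch$, multiplication by $\sign$ corresponds to the involution $\omega$.

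The plethysm $g[f]$ is defined when $f$ has no constant term. It is associative, it is a ring homomorphism in $g$, and it preserves Schur positivity. An auxiliary variable $z$ obeys $p_k[z]=z^k$. If $f$ has only components of even degree, then
\begin{equation}\label{e:omega}
\omega(g[f])=g[\omega f].
\end{equation}
Let $H:=\sum_{k\ge0}h_k=\exp\sum_{k\ge1}p_k/k$. Then $H[f+g]=H[f]H[g]$. Moreover, $H[f]$ determines $f$, by induction on the degree.

Let $\ell_n^{(j)}$ be the characteristic of the character of $S_n$ induced from the character $c\mapsto \exp(2\pi \mathrm{i}j/n)$ of the group generated by an $n$-cycle $c$. For $j$ prime to $n$ it equals
\[
L_n:=\frac1n\sum_{d\mid n}\mu(d)\,p_d^{n/d}.
\]
If $\lambda$ has $m_i$ parts equal to $i$, the \emph{higher Lie character} $\psi^\lambda$ is given by $\ch\psi^\lambda=\prod_i h_{m_i}[L_i]$. With $L:=\sum_{n\ge1}L_n$, Thrall's decomposition of the regular character~\cite{Thrall} reads
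\begin{equation}\label{e:PBW}
H[L]=\frac1{1-p_1}.
\end{equation}

For a set $A$ of positive integers, let $H_A:=H[\sum_{n\in A}L_n]$. This is the sum of $\ch\psi^\lambda$ over all $\lambda$ with parts in $A$. If $A_0,A_1,\dots$ partition the positive integers, then
\begin{equation}\label{e:marks}
\prod_i H_{A_i}\gr{x_i}=\sum_\lambda \ch\psi^\lambda\cdot\prod_i x_i^{\text{sum of the parts of $\lambda$ in $A_i$}}.
\end{equation}
Expanding $\sum_k p_k[L_n]/k$ gives the following formula, a specialization of~\cite[Theorem 3.1]{AHR}:
\begin{equation}\label{e:log}
\log H_A=\sum_{j,d\ge1}\frac{p_j^d}{jd}\sum_{e\mid j,\ de\in A}\mu(e).
\end{equation}
Let $R_r$ and $C_r$ be the series $H_A$ for the non-multiples and the multiples of $r$, respectively. Put $O:=R_2$ and $E:=C_2$. By~\eqref{e:PBW},
\begin{equation}\label{e:RC}
R_r\,C_r=\frac1{1-p_1}=\frac{N_r}{1-p_1^r},\qquad\text{where } N_r:=1+p_1+\dots+p_1^{r-1}.
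\end{equation}

\subsection{Quasisymmetric functions and descents}\label{ss:quasi}

For $\Pi\subseteq S_n$ let $\Q(\Pi):=\sum_{\pi\in\Pi}\F_{n,\Des(\pi)}$, where the $\F_{n,J}$ are the fundamental quasisymmetric functions. These are linearly independent.

\begin{theorem}[{Gessel--Reutenauer \cite[Theorem 3.6]{GR}}]\label{t:GR}
If $\Pi$ is the conjugacy class of cycle type $\lambda$, then $\Q(\Pi)=\ch\psi^\lambda$.
\end{theorem}

For a standard tableau $T$, let $\Des(T)$ be the set of $i$ such that $i+1$ lies in a lower row than $i$. Then $s_\nu=\sum_{\sh(T)=\nu}\F_{n,\Des(T)}$. Hence Schur positive functions have nonnegative coefficients in the $\F_{n,J}$. Transposing tableaux shows that $\omega$ acts on a symmetric function by replacing each $\F_{n,J}$ with $\F_{n,J^c}$. Finally, a permutation has the same descent set as its recording tableau, so $\Q(\{\pi:P(\pi)=T\})=s_{\sh(T)}$. These remarks prove the following.

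\begin{corollary}\label{c:equiv}
Theorem~\ref{t:equid} holds if and only if Theorem~\ref{t:char} does.
\end{corollary}

\subsection{Restriction and switching of tableaux}\label{ss:tableaux}

Let $T\in\SYT(2m)$, and view the entries greater than $m$ as a skew tableau. For $i=m,m-1,\dots,1$, slide this skew tableau into the cell of $i$, and write $i$ in the cell that the slide vacates. Then subtract $m$ from the large entries and add $m$ to the small ones. The result is $T^*$.

We use three standard facts; see~\cite[Chapter 7, Appendix 1]{EC2} and~\cite{BSS}.
\begin{enumerate}
\item[(T1)] If $B'\subseteq B$ are intervals, then $T^{B'}$ is the restriction of $T^B$ to the interval corresponding to $B'$. Also, $i\in\Des(T)$ if and only if $T^{\{i,i+1\}}$ is a column.
\item[(T2)] (Littlewood--Richardson rule.) Let $B_1<\dots<B_k$ be intervals partitioning $[n]$, and let $T_i\in\SYT(|B_i|)$. The sum of $s_{\sh(T)}$ over all $T\in\SYT(n)$ with $T^{B_i}=T_i$ for every $i$ equals $\prod_i s_{\sh(T_i)}$.
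\item[(T3)] The map $T\mapsto T^*$ is a shape-preserving involution on $\SYT(2m)$, which interchanges $T^{[m]}$ and $T^{[m+1,2m]}$.
\end{enumerate}

We also need results on domino tableaux. Let $y_{\nu\lambda}$ be the number of Yamanouchi domino tableaux of shape $\nu$ and weight $\lambda$. Only the following properties of these objects will matter.

\begin{theorem}[Carr\'e--Leclerc, van Leeuwen]\label{t:domino}
Let $\nu\vdash 2m$.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 7.3]{CL}} Standard domino tableaux $D$ of shape $\nu$ are in bijection with the pairs consisting, for some $\lambda\vdash m$, of a Yamanouchi domino tableau of shape $\nu$ and weight $\lambda$, and a standard Young tableau $t(D)$ of shape $\lambda$.
\item[(b)] {\rm\cite[Corollary 4.3]{CL}} The coefficient of $s_\nu$ in $p_2[s_\lambda]$ is $(-1)^v y_{\nu\lambda}$, where $v$ is the number of vertical dominoes in any tiling of $\nu$. It is zero if there is no tiling.
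\item[(c)] {\rm\cite[\S2.1]{vL}} There is a bijection $D\mapsto T$ from the standard domino tableaux of shape $\nu$ to the standard Young tableaux of shape $\nu$ with $T^*=T$, and it satisfies $T^{[m]}=t(D)$.
\end{enumerate}
\end{theorem}

\section{Product formulas for higher Lie characters}\label{s:product}

In this section we express the cycles of length divisible by a prime through cycles of length prime to it. We use Lyndon factorization and Lazard elimination~\cite{Reu}, at the level of characters. Decompositions of Lie powers in a similar spirit occur in the modular theory, for example in~\cite{BS}.

\subsection{Main result}

Fix a prime $q$, and let $v_q$ be the $q$-adic valuation. Put $a_j:=\ell_q^{(j)}$ for $0\le j<q$, so that
\begin{equation}\label{e:a}
a_1=\dots=a_{q-1}=\frac{p_1^q-p_q}{q},\qquad a_0=a_1+p_q .
\end{equation}
For $q=2$ we have $a_0=h_2$ and $a_1=e_2$. For a word $w=w_1\cdots w_m$ over $\{0,\dots,q-1\}$, put $|w|:=m$, $\sigma(w):=\sum_i w_i$ and $a_w:=\prod_i a_{w_i}$.

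Let $\Ly$ be the set of \emph{Lyndon words}, the nonempty words which are lexicographically smaller than all their proper rotations. Every word is uniquely a weakly decreasing product of Lyndon words. Let $\Ly_1:=\{w\in\Ly:\sigma(w)\equiv1\pmod q\}$. Finally, let $K_v:=H_A$ for $A=\{n:v_q(n)=v\}$. Thus $K_0=R_q$ and $\prod_{v\ge1}K_v=C_q$.

\begin{theorem}\label{t:prime}
For every prime $q$,
\begin{align}
K_v&=\prod_{\substack{w\in\Ly_1\\ v_q(q|w|)=v}}R_q[a_w]\qquad(v\ge1),\label{e:Kv}\\
K_0&=N_q\prod_{w\in\Ly\setminus\Ly_1}\frac1{1-a_w}\ \prod_{w\in\Ly_1}C_q[a_w].\label{e:K0}
\end{align}
\end{theorem}

\subsection{A single cycle}

\begin{lemma}\label{l:sieve}
For $m\ge1$, the function $L_{qm}$ is the sum of the coefficients of the powers $z^i$, $i\equiv1\pmod q$, in $L_m[\sum_j z^ja_j]$.
\end{lemma}

\begin{proof}
This sum is $\frac1q\sum_{\zeta^q=1}\zeta^{-1}\Phi(\zeta)$, where
\[
\Phi(z):=L_m\Big[\sum_j z^ja_j\Big]=\frac1m\sum_{d\mid m}\mu(d)\Big(\sum_j z^{jd}\,p_d[a_j]\Big)^{m/d}.
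\]
By~\eqref{e:a}, the inner sum at $z=\zeta$ is $p_d^q$ if $\zeta^d=1$, and $p_{qd}$ otherwise. A term with $q\mid d$ is therefore independent of $\zeta$ and contributes nothing. Since $\sum_{\zeta\ne1}\zeta^{-1}=-1$, the other terms contribute
\[
\frac1{qm}\sum_{d\mid m,\ q\nmid d}\mu(d)\big(p_d^{qm/d}-p_{qd}^{m/d}\big).
\]
Each square-free divisor of $qm$ is uniquely of the form $d$ or $qd$ with $d\mid m$ and $q\nmid d$, so this is $L_{qm}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:prime} and~\ref{t:product}}

\begin{proof}[Proof of Theorem~\ref{t:prime}]
Lyndon factorization gives
\begin{equation}\label{e:lyndon}
\frac1{1-\sum_j z^ja_j}=\prod_{w\in\Ly}\frac1{1-z^{\sigma(w)}a_w}.
\end{equation}
By~\eqref{e:PBW} we have $1/(1-f)=H[L[f]]$ for every $f$ without constant term. Since $H[g]$ determines $g$, it follows that
\[
L\Big[\sum_j z^ja_j\Big]=\sum_{w\in\Ly}\sum_{d\ge1}z^{d\sigma(w)}L_d[a_w].
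\]
Take the component of degree $qm$. By Lemma~\ref{l:sieve}, $L_{qm}$ is the sum of $L_d[a_w]$ over all $d$ and $w\in\Ly$ with $d|w|=m$ and $d\sigma(w)\equiv1\pmod q$. The congruence forces $q\nmid d$.

For such a $d$, multiply all the letters of $w$ by $d$ modulo $q$, and rotate the result to a Lyndon word. This is a length-preserving bijection from $\{w\in\Ly:d\sigma(w)\equiv1\}$ onto $\Ly_1$, and it preserves $a_w$ by~\eqref{e:a}. Hence
\[
L_{qm}=\sum_{d\mid m,\ q\nmid d}\ \ \sum_{w\in\Ly_1,\ |w|=m/d}L_d[a_w].
\]
Summing over all $m$ with $v_q(qm)=v$ and applying $H$ gives~\eqref{e:Kv}.

In particular $C_q=\prod_{w\in\Ly_1}R_q[a_w]$. Since $\sum_ja_j=p_1^q$, equations~\eqref{e:RC} and~\eqref{e:lyndon} give $R_qC_q=N_q\prod_{w\in\Ly}(1-a_w)^{-1}$. Divide by $C_q$, using $(1-a_w)^{-1}=R_q[a_w]\,C_q[a_w]$ for $w\in\Ly_1$, to get~\eqref{e:K0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
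Put
\[
U:=\frac{e_2}{1-h_2},\qquad G:=\frac{1+p_1}{1-h_2}.
\]
From $1-h_2-ze_2=(1-h_2)(1-zU)$ we obtain, as in the previous proof,
\[
L[h_2+ze_2]=L[h_2]+\sum_{d\ge1}z^dL_d[U].
\]
Lemma~\ref{l:sieve} with $q=2$ now gives $\sum_{m}L_{2m}=\sum_{d\text{ odd}}L_d[U]$, and so $E=O[U]$. Since $h_2+e_2=p_1^2$, we also have
\[
OE=\frac1{1-p_1}=\frac{G}{1-U}=G\cdot O[U]\cdot E[U].
\]
Therefore
\begin{equation}\label{e:rec}
E=O[U],\qquad O=G\cdot E[U].
\end{equation}
As $U_{i+1}=U[U_i]$, these give $O[U_i]=G[U_i]\cdot O[U_{i+2}]$. The series $U_i$ starts in degree $2^i$, so $O[U_i]\to1$. Iterating from $O=O[U_0]$ and $E=O[U_1]$ proves the theorem.
\end{proof}

\section{An arbitrary modulus}\label{s:modulus}

In this section we extend Theorem~\ref{t:AHR} to every $r\ge2$. For $0\le j<r$ define
\[
C_{r,j}:=H\Big[\sum_{m\ge1}\ell_{rm}^{(1+jm)}\Big].
\]
Thus $C_{r,0}=C_r$, and $C_{r,j}$ arises from $C_r$ by twisting the character of each cycle by the same $r$-th root of unity. Symmetric powers of other families of the $\ell_n^{(j)}$ were studied by Sundaram~\cite{Sun}.

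For even $n$, an $n$-cycle has sign $-1$, so $\omega\ell_n^{(i)}=\ell_n^{(i+n/2)}$. By~\eqref{e:omega},
\begin{equation}\label{e:half}
C_{r,r/2}=\omega C_r\qquad(r\text{ even}).
\end{equation}

\begin{theorem}\label{t:modulus}
For every $r\ge2$,
\[
R_r=N_r\cdot C_{r,1}\,C_{r,2}\cdots C_{r,r-1}.
\]
In particular, $O=(1+p_1)\,\omega E$.
\end{theorem}

\begin{proof}
Let $c$ be an $rm$-cycle. The characters of $\langle c\rangle$ with indices $1+jm$ $(0\le j<r)$ are all the extensions of one faithful character $\theta$ of $\langle c^r\rangle\cong\ZZ_m$. Hence
\begin{equation}\label{e:ext}
\sum_{j=0}^{r-1}\ell_{rm}^{(1+jm)}=\ch\big(\theta\up_{\langle c^r\rangle}^{S_{rm}}\big)=\frac1m\sum_{d\mid m}\mu(d)\,p_d^{rm/d}=L_m[p_1^r].
\end{equation}
Sum over $m$ and apply $H$. By~\eqref{e:PBW}, $\prod_{j=0}^{r-1}C_{r,j}=1/(1-p_1^r)$. Now use~\eqref{e:RC}, and~\eqref{e:half} for $r=2$.
\end{proof}

The characters encoded by $C_{r,j}$ have the same dimensions as those encoded by $C_r$. Taking dimensions in Theorem~\ref{t:modulus} thus recovers the enumeration of Chen and Wang.

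\begin{lemma}\label{l:selfconj}
If $r$ is odd or divisible by $4$, then $\omega C_r=C_r$.
\end{lemma}

\begin{proof}
Let $r$ be odd and $j$ even. In the inner sum of~\eqref{e:log}, the terms $e$ and $2e$, with $e$ odd, cancel. So $C_r$ involves only odd power sums, which $\omega$ fixes. If $4\mid n$, then $1+n/2$ is prime to $n$, so $\omega L_n=L_n$. The case $4\mid r$ follows by~\eqref{e:omega}.
\end{proof}

\begin{lemma}\label{l:copies}
Let $m\ge1$ and $r\ge3$. Then $L_m[p_1^r]\ge 2L_{rm}$. If $r$ is a prime power, then $L_m[p_1^r]\ge(r-1)L_{rm}$.
\end{lemma}

\begin{proof}
The number of $j$ in~\eqref{e:ext} with $1+jm$ prime to $rm$ is $\varphi(rm)/\varphi(m)\ge\varphi(r)\ge2$, where $\varphi$ is Euler's function. This proves the first claim.

Let $r=q^a$ with $q$ prime. If $q\mid m$, then all $r$ terms of~\eqref{e:ext} equal $L_{rm}$. Otherwise embed $\Gamma:=\ZZ_q^a\times\ZZ_m$ in $S_{rm}$ by its regular action, so that an element of order $d$ has $rm/d$ cycles of length $d$. Let $\theta$ be a faithful character of $\ZZ_m$. Inducing it to $S_{rm}$ through $\Gamma$ gives
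\[
L_m[p_1^r]=\sum_\alpha\ch\big((\alpha\times\theta)\up_\Gamma^{S_{rm}}\big),
\]
where $\alpha$ runs over the linear characters of $\ZZ_q^a$. If $\alpha\ne1$ and $d\mid qm$, the sum of $\alpha\times\theta$ over the elements of order $d$ is $\mu(d)$. So each of the $r-1$ terms with $\alpha\ne1$ equals $L_{rm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ineq}]
We have $[R_r]_i=p_1^i$ for $i<r$. By Theorem~\ref{t:GR} and~\eqref{e:marks},
\[
\Q(\Reg_r(n))=[R_r]_n,\qquad \Q(\Cyc_r(n))=[N_rC_r]_n .
\]
By Subsection~\ref{ss:quasi}, the inequality follows from $R_r\ge N_r\,\omega C_r$. For even $r$, this holds by Theorem~\ref{t:modulus} and~\eqref{e:half}, since each $C_{r,j}\ge1$. For $r\ge3$, Theorem~\ref{t:modulus}, equation~\eqref{e:ext} and Lemma~\ref{l:copies} give
\[
R_r=N_r\cdot H\Big[\sum_m\big(L_m[p_1^r]-L_{rm}\big)\Big]\ \ge\ N_r\,C_r^{\,b}\ \ge\ b\,N_r\,(C_r-1),
\]
with $b=1$ in general and $b=r-2$ for prime powers. Since $[N_r]_n=0$ for $n\ge r$, Lemma~\ref{l:selfconj} now gives the inequality for odd $r$, and its stronger form for prime powers.

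Taking dimensions in Theorem~\ref{t:modulus} shows that $|\Reg_r(n)|\ge(r-1)|\Cyc_r(n)|>0$ for $n\ge r$. So equality for all $J$ forces $r=2$, and then it holds by Theorem~\ref{t:modulus}.

Finally, let $n=r\ge3$ be a prime power and $J=\{1\}$. There are $r-1$ permutations with descent set $J$, one for each $\pi_1\in\{2,\dots,r\}$, and each consists of a $\pi_1$-cycle and fixed points. Thus $r-2$ of them lie in $\Reg_r(r)$ and one lies in $\Cyc_r(r)$. By Lemma~\ref{l:selfconj}, $\Cyc_r(r)$ also has exactly one element with descent set $J^c$. Hence $r-2$ is best possible.
\end{proof}

\section{Proofs of Theorems~\ref{t:equid} and~\ref{t:char}}\label{s:proofs}

We now show that one round of Definition~\ref{d:od} realizes one step of the recursion~\eqref{e:rec}. For a set $X$ of standard tableaux, write $s(X):=\sum_{T\in X}s_{\sh(T)}$, and let $|T|$ be the number of cells of $T$.

\begin{definition}
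A set $X$ of nonempty standard tableaux is a \emph{code} if $T^{[i]}\notin X$ whenever $T\in X$ and $i<|T|$. An \emph{$X$-division} of a tableau $T$ is a partition of its entries into intervals $B_1<\dots<B_k$ $(k\ge0)$ with all $T^{B_i}\in X$. Let $W(X)$ be the set of standard tableaux, including the empty one, which have an $X$-division.
\end{definition}

If $X$ is a code then, by (T1), at most one interval $B$ with a given left end satisfies $T^B\in X$. So an $X$-division is unique when it exists.

\subsection{Splitting a square}

The idea of splitting a square by comparing the two halves of a tableau, and resolving ties through the work of Carr\'e, Leclerc and van Leeuwen, appears in~\cite{HJKY}, where a spin statistic is used for $h_2[L_n]$. We use the switching involution instead.

\begin{lemma}\label{l:fixed}
Let $S\in\SYT(m)$ have shape $\lambda$, and let $\varepsilon(T)$ denote the number of cells of $T$ in even-numbered rows. Then
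\[
\sum_{\substack{T\in\SYT(2m)\\ T^*=T,\ T^{[m]}=S}}(-1)^{\varepsilon(T)}s_{\sh(T)}=p_2[s_\lambda].
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t:domino}(a) and (c), exactly $y_{\nu\lambda}$ tableaux in the sum have shape $\nu$. A vertical domino has one cell in an even-numbered row, and a horizontal domino has none or two. So $(-1)^{\varepsilon(T)}$ is the sign in Theorem~\ref{t:domino}(b).
\end{proof}

\begin{lemma}\label{l:split}
Let $X$ be a code and $f:=s(X)$. Let $X^+$ (respectively, $X^-$) be the set of tableaux whose $X$-division consists of two blocks forming a rise (respectively, a fall). Then
\[
s(X^+)=h_2[f],\qquad s(X^-)=e_2[f].
\]
\end{lemma}

\begin{proof}
By (T2), $s(X^+)+s(X^-)=f^2$. It remains to show that $s(X^+)-s(X^-)=p_2[f]$.

For $i<j$, the tableaux with block sizes $(i,j)$ contribute $[f]_i[f]_j$ to this difference, and those with sizes $(j,i)$ contribute its negative. On the tableaux with block sizes $(m,m)$, the map $T\mapsto T^*$ is a shape-preserving involution, by (T3). Away from its fixed points it interchanges rises and falls, so only the fixed points contribute. A fixed point has two equal halves, again by (T3). Hence the fixed points are all the $T=T^*$ with $T^{[m]}\in X$. By Lemma~\ref{l:fixed}, their total contribution over all $m$ is $\sum_{S\in X}p_2[s_{\sh(S)}]=p_2[f]$.
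\end{proof}

\subsection{Summation over the rounds}

For a code $X$ and $T\in W(X)$, let $\od_X(T)$ be the number of entries discarded in odd-numbered rounds, when the initial list of blocks is the $X$-division of $T$.

\begin{proposition}\label{p:rounds}
For every code $X$, with $f:=s(X)$,
\[
\sum_{T\in W(X)}x^{\od_X(T)}y^{|T|-\od_X(T)}s_{\sh(T)}=O[f]\gr{x}\cdot E[f]\gr{y}.
\]
\end{proposition}

\begin{proof}
Denote the left side by $\Phi_X(x,y)$ and the right side by $\Psi_X(x,y)$. For $T\in W(X)$, consider the pairs $(B_1,B_2),(B_3,B_4),\dots$ of its $X$-division. Let $Y$ be the set of those $T$ which have a positive even number of blocks, and whose last pair is the only fall. Let $Z$ be the set of those $T$ in which no pair is a fall; here the last block may be unpaired. Whether a pair $(B,B')$ is a fall depends only on $T^{B\cup B'}$ and $|B|$. So (T1), (T2) and Lemma~\ref{l:split} give
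\[
s(Y)=\frac{e_2[f]}{1-h_2[f]}=U[f],\qquad s(Z)=\frac{1+f}{1-h_2[f]}=G[f].
\]

The set $Y$ is a code. Indeed, if $T$ and $T^{[i]}$ both lie in $Y$, then the blocks of $T^{[i]}$ are initial blocks of $T$. The last pair of $T^{[i]}$ is then a fall of $T$, so $i=|T|$.

A tableau $T$ with $n$ cells lies in $W(X)$ and loses exactly $d$ entries in the first round if and only if
\[
T^{[n-d]}\in W(Y)\qquad\text{and}\qquad T^{[n-d+1,n]}\in Z.
\]
In that case the blocks left after the first round form the $Y$-division of $T^{[n-d]}$. Thus round $i+1$ for $T$ is round $i$ for $T^{[n-d]}$, and (T2) gives
\[
\Phi_X(x,y)=G[f]\gr{x}\cdot\Phi_Y(y,x).
\]
By~\eqref{e:rec} and $s(Y)=U[f]$, we also have $\Psi_X(x,y)=G[f]\gr{x}\cdot\Psi_Y(y,x)$.

The quotient $\Phi_X/\Psi_X$ is therefore unchanged, up to interchanging $x$ and $y$, when $X$ is replaced by $Y$. This quotient equals $1$ plus terms of degree at least $\min_{T\in X}|T|$, and each replacement at least doubles this minimum. Hence the quotient is $1$.
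\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:equid} and~\ref{t:char}]
Let $X$ consist of the one-cell tableau. Then $f=p_1$, the set $W(X)$ contains all standard tableaux, and $\od_X=\od$. Compare coefficients of $x^ky^{n-k}$ in Proposition~\ref{p:rounds}, and use~\eqref{e:marks}:
\[
\sum_{\substack{T\in\SYT(n)\\ \od(T)=k}}s_{\sh(T)}=[O]_k\,[E]_{n-k}=\sum_{\substack{\lambda\vdash n\\ \oc(\lambda)=k}}\ch\psi^\lambda .
\]
This is the first equality of Theorem~\ref{t:char}. Let $\delta\in\{0,1\}$ be the residue of $n$ modulo $2$, so that $\bar k=n-k+\delta$. By Theorem~\ref{t:modulus}, $[O]_k=p_1^\delta\,\omega[E]_{k-\delta}$ and $[O]_{\bar k}=p_1^\delta\,\omega[E]_{n-k}$. Hence
\[
\omega\big([O]_k\,[E]_{n-k}\big)=p_1^\delta\,[E]_{k-\delta}\cdot\omega[E]_{n-k}=[O]_{\bar k}\,[E]_{n-\bar k},
\]
which is the second equality. Theorem~\ref{t:equid} follows by Corollary~\ref{c:equiv}.
\end{proof}

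\section{A finer rule and root enumerators}\label{s:roots}

In this section we separate the even cycles according to the power of $2$ dividing their length. The \emph{$2$-adic type} of a partition is the sequence $(n_0,n_1,\dots)$, where $n_v$ is the sum of its parts $i$ with $v_2(i)=v$.

\begin{definition}\label{d:levels}
Let $T\in\SYT(n)$.
\begin{enumerate}
\item[(a)] Let $b(T)$ be the binary word of length $\lfloor n/2\rfloor$ whose $i$-th letter is $1$ exactly when $2i-1\in\Des(T)$. This letter \emph{covers} the entries $2i-1$ and $2i$. Write $b(T)$ as a weakly decreasing product of Lyndon words.
\item[(b)] For each distinct factor $w$ with an odd number of $1$'s, perform rounds starting from the list of intervals covered by the copies of $w$ in this product. The entries discarded in odd-numbered rounds get \emph{level} $v_2(2|w|)$. All the other entries of $T$ get level $0$.
\item[(c)] The \emph{$2$-adic type} of $T$ is $(n_0,n_1,\dots)$, where $n_v$ is the number of entries of level $v$.
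\end{enumerate}
\end{definition}

\begin{theorem}\label{t:levels}
The multiplicity of $\chi^\nu$ in the sum of $\psi^\lambda$ over all $\lambda\vdash n$ of a given $2$-adic type is the number of standard tableaux of shape $\nu$ and of that $2$-adic type.
\end{theorem}

\begin{proof}
Take $q=2$ in Section~\ref{s:product}. For $w\in\Ly$ let $X_w:=\{T\in\SYT(2|w|):b(T)=w\}$. Its elements have equal size, so it is a code, and $s(X_w)=a_w$ by (T1) and (T2).

A tableau $T$ has $k_w$ Lyndon factors equal to $w$, for each $w\in\Ly$, exactly when the following holds. Its entries split into intervals of sizes $2|w|k_w$, in decreasing order of $w$, followed by at most one more entry, and its restriction to the interval of $w$ lies in $W(X_w)$. The levels in each interval depend only on this restriction. Give each entry of level $v$ the weight $x_v$. By (T2) and Proposition~\ref{p:rounds}, the weighted sum of $s_{\sh(T)}$ over all standard tableaux is
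\[
(1+x_0p_1)\prod_{w\in\Ly\setminus\Ly_1}\frac1{1-a_w\gr{x_0}}\ \prod_{w\in\Ly_1}O[a_w]\gr{x_{v_2(2|w|)}}\cdot E[a_w]\gr{x_0}.
\]
By Theorem~\ref{t:prime} this equals $\prod_{v\ge0}K_v\gr{x_v}$. Now apply~\eqref{e:marks}.
\end{proof}

By Subsection~\ref{ss:quasi}, the descent set of $\pi$ therefore has the same joint distribution with the $2$-adic type of its cycle type as with the $2$-adic type of $P(\pi)$.

Let $\rho_k(g):=|\{x\in S_n:x^k=g\}|$. Scharf~\cite{Scharf} proved that $\rho_k$ is the sum of $\psi^\lambda$ over the partitions $\lambda\vdash n$ whose parts all divide $k$.

\begin{corollary}
Let $k\ge1$ be divisible by every odd number in $[n]$. The multiplicity of $\chi^\nu$ in $\rho_k$ is the number of standard tableaux of shape $\nu$ with no level exceeding $v_2(k)$. For odd $k$, it is also the number of standard tableaux $T$ of shape $\nu$ with $\od(T)=n$.
\end{corollary}

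\begin{proof}
An integer $i\in[n]$ divides $k$ if and only if $v_2(i)\le v_2(k)$. Apply Theorems~\ref{t:levels} and~\ref{t:char}.
\end{proof}

\section{Induction from a Sylow subgroup}\label{s:sylow}

In this section we prove Theorem~\ref{t:sylow}, and classify the sets of cycle lengths for which induction from a Sylow subgroup is possible. Fix a prime $q$. Let $\M$ be the set of series $f$ such that each $[f]_n$ is either zero or the characteristic of a character induced from a $q$-subgroup of $S_n$. Characters here are genuine, not virtual. By transitivity of induction, the subgroup may be taken to be any fixed Sylow $q$-subgroup.

\begin{lemma}\label{l:closed}
The set $\M$ is closed under sums and products. If $f,g\in\M$ and $f$ is homogeneous of positive degree, then $g[f]\in\M$.
\end{lemma}

\begin{proof}
For sums, use a fixed Sylow subgroup in each degree. It then suffices to treat homogeneous $f$ and $g$. Let them be induced from modules $V$ and $V'$ of $q$-subgroups $\Gamma\le S_m$ and $\Gamma'\le S_n$, respectively. Then $fg$ is induced from the module $V\otimes V'$ of $\Gamma\times\Gamma'$. By the wreath product description of plethysm~\cite[Chapter I, Appendix A]{Mac} and transitivity, $g[f]$ is induced from the module $V^{\otimes n}\otimes V'$ of $\Gamma\wr\Gamma'\le S_{mn}$. Both groups are $q$-groups.
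\end{proof}

\begin{theorem}\label{t:classify}
Let $A$ be a set of positive integers. Then $H_A\in\M$ if and only if membership of $i$ in $A$ depends only on $v_q(i)$.
\end{theorem}

\begin{proof}
We first show, by induction on $n$, that $[K_v]_n\in\M$ for all $v\ge0$. This is clear for $n=0$. Each $a_j$ is induced from a group of order $q$, so each $a_w$ lies in $\M$; it is homogeneous of degree at least $q$. The components of degree $n\ge1$ on the right sides of~\eqref{e:Kv} and~\eqref{e:K0} therefore involve only components of $R_q=K_0$ and $C_q=\prod_{v\ge1}K_v$ of degree at most $n/q<n$. Lemma~\ref{l:closed} completes the induction. If membership in $A$ depends only on $v_q$, then $H_A$ is a product of some of the $K_v$, so $H_A\in\M$.

Conversely, a character induced from a $q$-subgroup vanishes outside the $q$-elements. So if $H_A\in\M$, then neither $H_A$ nor its logarithm involves $p_j$ for a prime $j\ne q$. By~\eqref{e:log}, for every such $j$ and every $d$, we have $d\in A$ if and only if $jd\in A$. Thus membership in $A$ depends only on $v_q$.
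\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sylow}]
The character in question has characteristic $[R_q]_n$. By Theorem~\ref{t:classify} it is induced from any Sylow $q$-subgroup, and hence from any subgroup containing one.

Its dimension is $|\Reg_q(n)|$, and these numbers have exponential generating function
\[
\frac{(1-x^q)^{1/q}}{1-x}=(1+x+\dots+x^{q-1})\,(1-x^q)^{-(q-1)/q}.
\]
Thus
\[
|\Reg_q(n)|=n!\prod_{i=1}^{\lfloor n/q\rfloor}\frac{iq-1}{iq},
\]
which is prime to $q$. If the character is induced from $\Gamma$, then $[S_n:\Gamma]$ divides this number, so $\Gamma$ contains a Sylow $q$-subgroup of $S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR}
R.~M. Adin, P.~Heged\H{u}s and Y.~Roichman,
\emph{Descent set distribution for permutations with cycles of only odd or only even lengths},
arXiv:2502.03507 (2025).

\bibitem{BSS}
G.~Benkart, F.~Sottile and J.~Stroomer,
\emph{Tableau switching: algorithms and applications},
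J. Combin. Theory Ser. A \textbf{76} (1996), 11--43.

\bibitem{BMW}
M.~B\'ona, A.~McLennan and D.~White,
\emph{Permutations with roots},
Random Structures Algorithms \textbf{17} (2000), 157--167.

\bibitem{BS}
R.~M. Bryant and M.~Schocker,
\emph{The decomposition of Lie powers},
Proc. London Math. Soc. \textbf{93} (2006), 175--196.

\bibitem{CL}
C.~Carr\'e and B.~Leclerc,
\emph{Splitting the square of a Schur function into its symmetric and antisymmetric parts},
J. Algebraic Combin. \textbf{4} (1995), 201--231.

\bibitem{CW}
W.~Y.~C. Chen and E.~L. Wang,
\emph{Enriched cycle structures and roots of permutations},
arXiv:2502.04136 (2025).

\bibitem{DW}
J.~D\'esarm\'enien and M.~L. Wachs,
\emph{Descentes des d\'erangements et mots circulaires},
S\'em. Lothar. Combin. \textbf{19} (1988).

\bibitem{Elizalde}
S.~Elizalde,
\emph{A bijection for descent sets of permutations with only even and only odd cycles},
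arXiv:2503.09972 (2025).

\bibitem{GR}
I.~M. Gessel and C.~Reutenauer,
\emph{Counting permutations with given cycle structure and descent set},
J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{HJKY}
J.~Huh, W.-S. Jung, J.~S. Kim and M.~Yoo,
\emph{Thrall's problem for two rows},
arXiv:2605.17880 (2026).

\bibitem{KW}
W.~Kra\'skiewicz and J.~Weyman,
\emph{Algebra of coinvariants and the action of a Coxeter element},
Bayreuth. Math. Schr. \textbf{63} (2001), 265--284.

\bibitem{vL}
M.~A.~A. van Leeuwen,
\emph{Some bijective correspondences involving domino tableaux},
Electron. J. Combin. \textbf{7} (2000), R35. Section numbers refer to arXiv:math/9909119.

\bibitem{Mac}
I.~G. Macdonald,
Symmetric Functions and Hall Polynomials, 2nd ed.,
Oxford Univ. Press, 1995.

\bibitem{Reu}
C.~Reutenauer,
Free Lie Algebras,
Oxford Univ. Press, 1993.

\bibitem{Scharf}
T.~Scharf,
\emph{Die Wurzelanzahlfunktion in symmetrischen Gruppen},
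J. Algebra \textbf{139} (1991), 446--457.

\bibitem{EC2}
R.~P. Stanley,
Enumerative Combinatorics, Vol.~2,
Cambridge Univ. Press, 1999.

\bibitem{Sun}
S.~Sundaram,
\emph{Prime power variations of higher $Lie_n$ modules},
arXiv:2107.06389 (2021).

\bibitem{Thrall}
R.~M. Thrall,
\emph{On symmetrized Kronecker powers and the structure of the free Lie ring},
Amer. J. Math. \textbf{64} (1942), 371--388.

\end{thebibliography}
\end{document}
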